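\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{rescor}[result]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\uR}{\underline{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Loc}[2]{#1[#2^{-1}]}
\newcommand{\AP}[1]{A(#1)_{(P)}}

\title[Norms and primitive idempotents]{Norms and primitive idempotents: \\ a short proof of B\"ohme's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ohme determined which multiplicative transfers survive on each idempotent summand of the Burnside ring of a finite group, with any set of primes inverted. We give a short proof which rests only on the primitivity of the idempotent and the double coset formula. It involves no formula for the marks of a norm and no analysis of residual subgroups, and it shows that the same criterion holds for every primitive idempotent of every Tambara functor.
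\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $P$ a set of primes, and write $\AP{G}$ for the Burnside ring with the primes outside $P$ inverted. By a theorem of Dress \cite{dress}, its primitive idempotents $e_L$ are indexed by the conjugacy classes of $P$-perfect subgroups $L \leq G$. They decompose the Green ring $\AP{-}$ as
\[ \AP{-} \cong \prod_{(L)} \Loc{\AP{-}}{e_L}, \]
and they decompose the $P$-local $G$-sphere spectrum in the same way. Co-induction of finite sets provides the left hand side with norm maps $N_K^H$ for $K \leq H \leq G$. These are not additive, and they need not pass to the factors.

\begin{question}
Which norms pass to a given factor, and which properties of the Burnside ring does the answer depend on?
\end{question}

The first half of the question was settled by B\"ohme \cite{boehme}. We reprove his theorem by showing that it is a formal consequence of the primitivity of $e_L$.

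\subsection{Statement of results}
The following is \cite[Thm.~A]{boehme} in its general form \cite[Thm.~4.1]{boehme}. The integral case is the one where $P$ contains all primes.

\begin{result}[B\"ohme] \label{A}
Let $L \leq G$ be $P$-perfect and let $K \leq H \leq G$. The norm $N_K^H \colon \AP{K} \to \AP{H}$ induces a map of multiplicative monoids
\[ \tilde N_K^H \colon \Loc{\AP{K}}{e_L} \to \Loc{\AP{H}}{e_L} \]
if and only if
\begin{enumerate}
\item[$(\star)$] $K$ contains every $G$-conjugate of $L$ that lies in $H$.
\end{enumerate}
\end{result}

The group $L$ is a minimal subgroup on which $e_L$ has non-zero restriction. Apart from primitivity, nothing else about $e_L$ matters, as our main result shows. It will be restated as Theorem~\ref{main}.

\begin{result} \label{B}
Let $\uR$ be a Tambara functor and $e \in \uR(G)$ a primitive idempotent. Let $L$ be minimal among the subgroups of $G$ on which $e$ has non-zero restriction. Then $N_K^H$ descends to $\Loc{\uR}{e}$ if and only if $(\star)$ holds.
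\end{result}

The structural statement \cite[Thm.~D]{boehme} follows in the same generality.

\begin{rescor}[see Corollary~\ref{structure}]
The inclusions $K \leq H$ satisfying $(\star)$ define an indexing system $\cI_L$. It is the largest indexing system $\mathcal{J}$ for which $\Loc{\uR}{e}$ is a $\mathcal{J}$-Tambara functor under $\uR$.
\end{rescor}

\subsection{Relation to earlier work}
B\"ohme starts from the divisibility criterion of Hill-Hopkins \cite{HH} and Blumberg-Hill \cite{BH} and checks it on marks. For this he derives a formula for the marks of the norm of a virtual set, using Tambara's theory of algebraic maps. He then reduces the resulting conditions on $P$-residual subgroups to $(\star)$ in three steps \cite[Section~4.2]{boehme}.

We share with him the divisibility criterion, which for idempotents takes three lines to prove, the double coset formula, and the idea that only the conjugates of $L$ need to be tested. The mark formula and the group theory are replaced by one observation, Lemma~\ref{detect}: if an idempotent $f$ at level $H$ obstructs a norm, then $N_H^G(1-f)$ is an idempotent at level $G$, and primitivity decides how it compares with $e$.

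This is a version of the classical device of multiplying an idempotent over its orbit under a finite group. Norms of idempotents from the trivial subgroup are used by Wisdom \cite{wisdom} to decompose Tambara functors. The role of $L$ resembles that of Green's defect groups \cite{green}, which are defined through transfers instead. We have not found Theorem~\ref{B} in the literature.

\medskip
\noindent\textbf{Organization:} Section~\ref{sec:prelim} lists the properties of norms that we use, and Section~\ref{sec:burnside} checks that Theorem~\ref{A} is a special case of Theorem~\ref{B}. The proof of the latter is Section~\ref{sec:proof}. An example and an application to representation rings are given in Section~\ref{sec:examples}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Tambara functors}
Write ${}^gJ = gJg^{-1}$ and $J^g = g^{-1}Jg$. A Tambara functor $\uR$ \cite{tambara} has a commutative ring $\uR(H)$ for each $H \leq G$, together with restrictions $x \mapsto x|_J$, conjugations $c_g$, transfers and norms. The proof of Theorem~\ref{B} uses only the following standard properties.
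\begin{enumerate}
\item[(T1)] Restrictions and conjugations are ring homomorphisms, restriction is transitive, $c_1 = \mathrm{id}$, and $c_g(x|_J) = x|_{{}^gJ}$ for $x \in \uR(G)$.
\item[(T2)] The norms $N_K^H \colon \uR(K) \to \uR(H)$ preserve products, $0$ and $1$, and $N_H^H = \mathrm{id}$.
\item[(T3)] For $J, K \leq H$ and $x \in \uR(K)$, the double coset formula holds:
\[ N_K^H(x)|_J = \prod_{h \in J \backslash H / K} N_{J \cap {}^hK}^J \bigl( c_h (x|_{J^h \cap K}) \bigr). \]
\end{enumerate}
In (T3) we always represent the double coset $JK$ by $h=1$. The corresponding factor is $N_{J \cap K}^J(x|_{J \cap K})$.

\subsection{Localization at an idempotent}
Let $e \in \uR(G)$ be an idempotent. When the level is clear, we also write $e$ for its restrictions. The levelwise localization $\Loc{\uR}{e}$ has value $\uR(H)/(1-e)$ at $H$, so $x$ and $y$ become equal in it exactly when $ex = ey$. We say that $N_K^H$ \emph{descends} if it induces a map between these quotients. Such a map is automatically a map of multiplicative monoids.

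The next lemma is the idempotent case of the criterion of \cite{HH, BH}.

\begin{lemma} \label{descent}
The norm $N_K^H$ descends if and only if $e\,(1 - N_K^H(e)) = 0$ in $\uR(H)$.
\end{lemma}

\begin{proof}
The elements $e$ and $1$ become equal in the localization, so descent forces $eN_K^H(e) = eN_K^H(1) = e$. Conversely, this equation gives $eN_K^H(x) = eN_K^H(e)N_K^H(x) = eN_K^H(ex)$, which depends only on $ex$.
\end{proof}

The idempotent $e$ is \emph{primitive} if it is non-zero and not a sum of two non-zero orthogonal idempotents. In that case, for any idempotent $u \in \uR(G)$, the decomposition $e = eu + e(1-u)$ shows that $eu$ is $0$ or $e$.

\section{Idempotents in the Burnside ring} \label{sec:burnside}

This section only recalls the objects that occur in the statement of Theorem~\ref{A}. The Burnside rings $A(H)$ form a Tambara functor \cite{tambara}. Put $\AP{H} = A(H) \otimes \Z_{(P)}$, where $\Z_{(P)} = \Z[\,p^{-1} \mid p \notin P\,]$. For $Q \leq H$, the \emph{mark} $\phi^Q \colon \AP{H} \to \Z_{(P)}$ is the ring homomorphism which counts $Q$-fixed points. Marks are compatible with restriction, and an element is zero if all its marks are.

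\begin{rem}[Local norms] \label{localnorms}
It is well known that the norms extend to $\AP{-}$. We recall why; compare \cite{spitz}. For an integer $n \geq 1$, the element $a = N_K^H(n)$ is the $H$-set of functions $H/K \to \{1,\dots,n\}$, so its marks are powers of $n$. The product $\prod_{Q \leq H}(a - \phi^Q(a))$ has all marks zero and hence vanishes. Expanding it shows that $a$ divides a power of $n$. Thus for $n$ invertible in $\Z_{(P)}$, the formula $N_K^H(x/n) = N_K^H(x)/N_K^H(n)$ defines the unique multiplicative extension of the norm. Properties (T1)--(T3) are inherited, and they are all that Theorem~\ref{A} requires. The same divisibility makes $\AP{-}$ a Tambara functor \cite[Thm.~5.26]{BH}.
\end{rem}

Let $O^P(Q)$ be the smallest normal subgroup of $Q$ whose quotient is solvable and has order divisible only by primes in $P$. The group $Q$ is \emph{$P$-perfect} if $O^P(Q) = Q$. The idempotents $e_L$ are defined by the following theorem.

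\begin{thm}[{\cite[Prop.~2]{dress}}] \label{dress}
For each $P$-perfect $L \leq G$, there is a primitive idempotent $e_L \in \AP{G}$ whose mark at $Q \leq G$ is $1$ if $O^P(Q)$ is conjugate to $L$, and $0$ otherwise. As $L$ runs through representatives of the conjugacy classes, the $e_L$ are orthogonal and sum to $1$.
\end{thm}

\begin{lemma} \label{minimal}
The restriction of $e_L$ to $L$ is non-zero, and its restriction to every proper subgroup of $L$ is zero.
\end{lemma}

\begin{proof}
We have $\phi^L(e_L) = 1$. If $Q < L$, then $|O^P(Q)| < |L|$, so $\phi^Q(e_L) = 0$.
\end{proof}

\section{Norms on a primitive summand} \label{sec:results}

Throughout this section, $\uR$ is a Tambara functor, $e \in \uR(G)$ is a primitive idempotent, and $L \leq G$ is minimal subject to $e|_L \neq 0$. By (T1),
\begin{equation} \label{min}
e|_J \neq 0 \quad \text{and} \quad e|_Q = 0 \qquad \text{whenever $J$ is $G$-conjugate to $L$ and $Q < J$.}
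\end{equation}

\subsection{Theorem B and consequences}

\begin{thm} \label{main}
For $K \leq H \leq G$, the norm $N_K^H$ descends to $\Loc{\uR}{e}$ if and only if $K$ contains every $G$-conjugate of $L$ that lies in $H$.
\end{thm}

By Theorem~\ref{dress} and Lemma~\ref{minimal}, \emph{Theorem~\ref{A} is the case $\uR = \AP{-}$ and $e = e_L$.} Before giving the proof, we note the general form of \cite[Cor.~B, Cor.~C]{boehme}.

\begin{cor}
All norms descend if and only if $L = 1$. All norms $N_K^H$ for which $K$ contains a conjugate of $L$ descend if and only if $L$ is normal in $G$.
\end{cor}

\begin{proof}
If $L$ is trivial or normal, then $(\star)$ is clear for the norms in question. For the converses, apply $(\star)$ to $1 \leq G$ and to $L \leq G$, respectively.
\end{proof}

\subsection{The proof of Theorem B} \label{sec:proof}
We first show that idempotents below $e$ are detected on the conjugates of $L$.

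\begin{lemma} \label{detect}
Let $f \in \uR(H)$ be an idempotent with $f = fe$. If $f|_J = 0$ for every $G$-conjugate $J$ of $L$ that lies in $H$, then $f = 0$.
\end{lemma}

\begin{proof}
Consider the idempotent $u = N_H^G(1-f) \in \uR(G)$. For each $g \in G$, the restriction of $f$ to $L^g \cap H$ is zero: by hypothesis if $L^g \leq H$, and by $f = fe$ and \eqref{min} otherwise. So (T3) expresses $u|_L$ as a product of norms of $1$, and $u|_L = 1$. Hence $eu \neq 0$, and primitivity gives $eu = e$.

On the other hand, (T3) expresses $u|_H$ as a product whose factor at the trivial double coset is $1-f$. Therefore $f = fe = fe \cdot u|_H = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{descent}, we must decide when the idempotent
\[ f = e\,(1 - N_K^H(e)) \in \uR(H) \]
is zero. For a $G$-conjugate $J$ of $L$ that lies in $H$, (T1) and (T3) give
\[ N_K^H(e)|_J = \prod_{h \in J \backslash H / K} N_{J \cap {}^hK}^J \bigl( e|_{J \cap {}^hK} \bigr). \]

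If $(\star)$ fails, choose $J \not\leq K$. By \eqref{min}, the factor at $h=1$ is $N_{J \cap K}^J(0) = 0$. So $f|_J = e|_J \neq 0$.

If $(\star)$ holds, then $J^h \leq K$ for every such $J$ and every $h \in H$, so each factor is $N_J^J(e|_J) = e|_J$. Thus $f|_J = 0$ for every such $J$, and $f = 0$ by Lemma~\ref{detect}.
\end{proof}

This completes the proofs of Theorem~\ref{A} and Theorem~\ref{B}.

\begin{rem}
Taking $f = e|_H$ in Lemma~\ref{detect} shows that $e|_H \neq 0$ exactly when $H$ contains a conjugate of $L$. In particular, $e$ determines $L$ up to conjugacy.
\end{rem}

\subsection{The incomplete Tambara functor structure}
By \cite[Thm.~3.18]{BH}, an indexing system $\cI$ amounts to a wide, pullback-stable, finite coproduct-complete subcategory $D$ of the category of finite $G$-sets. An $\cI$-Tambara functor is defined like a Tambara functor, but has norms $N_p$ only for $p \in D$.

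Let $D_L$ consist of the maps $p \colon Y \to X$ of finite $G$-sets such that
\[ p^{-1}(X^L) = Y^L, \]
that is, such that $L$ fixes $y$ whenever it fixes $p(y)$. Since $L$ fixes $gH \in G/H$ exactly when $L^g \leq H$, the projection $G/K \to G/H$ lies in $D_L$ if and only if $(\star)$ holds.

\begin{cor} \label{structure}
The class $D_L$ defines an indexing system $\cI_L$, and the following hold:
\begin{enumerate}[i)]
\item $\Loc{\uR}{e}$ is an $\cI_L$-Tambara functor under $\uR$.
\item Every indexing system with this property is contained in $\cI_L$.
\item $\uR \to \Loc{\uR}{e}$ is initial among the maps of $\cI_L$-Tambara functors out of $\uR$ that invert $e$.
\end{enumerate}
\end{cor}

\begin{proof}
The class $D_L$ contains all injections and is closed under composition. A map out of a disjoint union lies in $D_L$ exactly when its restrictions to the summands do. If $p \in D_L$ and $(x',y) \in X' \times_X Y$ with $x'$ fixed by $L$, then $p(y)$ is fixed, hence so are $y$ and $(x',y)$. Thus $D_L$ is a subcategory of the required kind.

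i) Restrictions and conjugations preserve the ideals $(1-e)$, and so do transfers, by Frobenius reciprocity. For $p \in D_L$, each component of $N_p$ is a possibly empty product of norms along maps of orbits in $D_L$, so $N_p$ descends by Theorem~\ref{main}. All relations among these operations pass to the levelwise quotient.

ii) This is the ``only if'' part of Theorem~\ref{main}, because an indexing system is determined by the orbits it contains.

iii) A map which inverts the idempotent $e$ kills $1-e$ at each level. It therefore factors uniquely through the levelwise surjection $\uR \to \Loc{\uR}{e}$, and the induced map respects all operations by surjectivity.
\end{proof}

It follows that the decomposition of $\AP{-}$ in the introduction is one of $\cI$-Tambara functors for $\cI = \bigcap_{(L)} \cI_L$, which is \cite[Cor.~E]{boehme}. The orbit $H/K$ belongs to $\cI$ exactly when $K$ contains all $P$-perfect subgroups of $H$.

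\begin{rem}
The statements about $N_\infty$ ring structures on the summands of the sphere in \cite[Section~4.4]{boehme} are deduced there from the algebraic results above, by means of the localization theorems of \cite{HH, GW}. That deduction applies unchanged, and we do not repeat it.
\end{rem}

\section{Examples and applications} \label{sec:examples}

\subsection{Non-primitive idempotents}
Primitivity cannot be dropped from Theorem~\ref{B}.

\begin{example}
Let $G = C_4$, $P = \emptyset$ and $e = e_1 + e_G$. The trivial group is the minimal subgroup on which $e$ is non-zero, so $(\star)$ always holds. For $K = C_2$ we have $e|_K = [K/1]/2$. The $G$-set co-induced from $K/1$ has no $G$-fixed point, so $\phi^G(N_K^G(e)) = 0$, whereas $\phi^G(e) = 1$. By Lemma~\ref{descent}, $N_K^G$ does not descend.
\end{example}

\subsection{Representation rings}
By \cite[Thm.~1.2]{boehme2}, the primitive idempotents of the $P$-local complex representation ring $RU(G)_{(P)}$ are the images of the $e_C$, where $C \leq G$ is cyclic of order divisible by no prime in $P$. The image of $e_C$ has character $g \mapsto \phi^{\langle g \rangle}(e_C)$, which is $1$ on the generators of $C$ and $0$ on its other elements. So $C$ is a minimal subgroup on which this idempotent is non-zero. Theorem~\ref{B} now shows that tensor induction from $K$ to $H$ descends to the corresponding summand if and only if $K$ contains every $G$-conjugate of $C$ that lies in $H$. This recovers the equivalence of (d) and (e) in \cite[Thm.~1.5]{boehme2}.

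\end{document}
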